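\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\title[Separability of Epsilon-strongly Graded Rings]
{A Short Proof of the Separability Criterion for Epsilon-strongly Graded Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\begin{abstract}
Nystedt, \"{O}inert and Pinedo characterized, by means of a trace, the
epsilon-strongly graded rings that are separable over their principal
components. We give a short, self-contained proof of their theorem for an
arbitrary grading group. Tensors are regarded as operators on the ring.
The tensors that commute with the ring then become right multiplications,
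and both implications can be read off from this.
We also observe that separability forces the grading to have finite support.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an associative ring with $1 \neq 0$, let $R$ be a subring
containing $1$, and let $m : S \otimes_R S \rightarrow S$ be given by
$m(a \otimes b) = ab$. We call $x \in S \otimes_R S$ {\it central} if
$sx = xs$ for every $s \in S$. The extension $S/R$ is {\it separable} if
$m(x) = 1$ for some central $x$. This condition, studied by Hirata and Sugano
\cite{HS}, allows properties such as semisimplicity to be passed from $R$
to $S$ (see e.g. \cite{NVV}).

From now on, $S = \oplus_{g \in G} S_g$ is graded by a group $G$ with neutral
element $e$, and $R = S_e$ is the {\it principal component}. We write $s_g$ for
the component of degree $g$ of $s \in S$, and ``almost all'' means all but
finitely many. The classical case is that of a {\it strong} grading, where
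$S_g S_h = S_{gh}$ for all $g,h \in G$. Then $G$ acts on the center $Z(R)$
through the automorphisms $\beta_g$ determined by $\beta_g(r)s = sr$,
for $s \in S_g$.

\begin{thm}[N\u{a}st\u{a}sescu, Van den Bergh and Van Oystaeyen \cite{NVV}]\label{strong}
For a strong grading, $S/R$ is separable exactly when $G$ is finite and
$\sum_{g \in G} \beta_g(c) = 1$ for some $c \in Z(R)$.
\end{thm}

Bagio, Lazzarin and Paques \cite{BLP} found a similar criterion for unital
partial crossed products by finite groups. A common generalization is due to
Nystedt, \"{O}inert and Pinedo \cite{NOP}. They call the grading
{\it epsilon-strong} if each ideal $S_g S_{g^{-1}}$ of $R$ has an identity
element $\epsilon_g$, possibly zero, and
\begin{equation}\label{def}
S_g S_h = S_g S_{g^{-1}} S_{gh} = S_{gh} S_{h^{-1}} S_h,
\qquad \text{for } g,h \in G.
\end{equation}
Given such a grading, fix decompositions
\[
\epsilon_g = \sum_{i \in I_g} u_i v_i,
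\qquad u_i \in S_g, \quad v_i \in S_{g^{-1}},
\]
where the index sets $I_g$ are finite and pairwise disjoint, and put
$I = \bigcup_{g \in G} I_g$ and $\gamma_g(r) = \sum_{i \in I_g} u_i r v_i$.
Let $Z(R)_{\rm fin}$ consist of those $c \in Z(R)$ for which
$c \epsilon_g = 0$ for almost all $g$. The {\it trace} of such a $c$ is
\[
\tr_\gamma(c) = \sum_{g \in G} \gamma_g(c) = \sum_{i \in I} u_i c v_i .
\]
Almost all terms vanish (see Lemma~\ref{units}), and the sum does not depend on
the decompositions (see Remark~\ref{welldefined}).

\begin{thm}[Nystedt, \"{O}inert and Pinedo {\cite[Theorem 3]{NOP}}]\label{main}
Let $G$ be any group and let the $G$-grading on $S$ be epsilon-strong.
Then $S/R$ is separable exactly when $\tr_\gamma(c) = 1$ for some
$c \in Z(R)_{\rm fin}$.
\end{thm}

The proof in \cite{NOP} treats the two implications by different calculations.
In one direction, the centrality of a tensor is verified by expanding and
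rearranging a triple sum. In the other, a separability element is decomposed
with respect to a $G$-grading and a $(G \times G)$-grading of $S \otimes_R S$,
and the finiteness condition is obtained from the composition law
$\gamma_g(\gamma_h(r)) = \gamma_{gh}(r)\epsilon_g$, which takes another triple
sum to prove. Later work on strong gradings by groupoids
(see \cite{CNP} and \cite{CL}) uses calculations of the same kind.

In this article, we prove Theorem~\ref{main} without any of these steps.
We identify $S \otimes_R S$ with the right $R$-linear operators on $S$ that
vanish on almost all $S_g$. A tensor is central precisely when its operator is
left $S$-linear, that is, a right multiplication. Moreover, the finiteness
condition on $c$ says just that right multiplication by $c$ is one of these
operators.

The ingredients have a history. For a Frobenius extension, the isomorphism
$S \otimes_R S \cong {\rm End}(S_R)$ and the resulting description of the
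central tensors are classical (see \cite{K}). For finite $G$, a second proof of
Theorem~\ref{main} is given in \cite[Section 4]{NOP} by quoting the
separability criterion for Frobenius extensions \cite[Corollary 2.17]{K}.
That proof is the closest precursor of ours. The identification which we use in
place of the Frobenius property is an instance of the isomorphism between
graded induction and coinduction. This isomorphism was investigated by Menini
and N\u{a}st\u{a}sescu \cite{MN} (see also \cite[Theorem 2.6.9]{NV}) and
connected with epsilon-strong gradings by Mart\'{i}nez, Pinedo and Soler
\cite{MPS}. Our contribution is to notice that it yields all of
Theorem~\ref{main}, with no restriction on $G$. We prove the instance that we
need, and no result from the works above is assumed.

The article is arranged as follows.

In Section~\ref{sectionoperators}, we identify tensors with operators
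(see Proposition~\ref{bijection}).

In Section~\ref{sectionseparability}, we determine the central tensors
(see Proposition~\ref{central}) and deduce Theorem~\ref{main}. We then put the
criterion in a form parallel to Theorem~\ref{strong}
(see Corollary~\ref{support}).

\section{Tensors as Operators}\label{sectionoperators}

In this section, we attach an operator on $S$ to each element of
$S \otimes_R S$ (see Definition~\ref{operator}) and invert this construction
(see Proposition~\ref{bijection}). For the remainder of the article, the grading
is assumed to be epsilon-strong. Part (a) of the following lemma is also found in
\cite[Proposition 7]{NOP}.

\begin{lem}\label{units}
\begin{itemize}
\item[(a)] If $s \in S_g$, then $\epsilon_g s = s = s \epsilon_{g^{-1}}$.
\item[(b)] An element $c \in Z(R)$ lies in $Z(R)_{\rm fin}$ if and only if
$S_g c = 0$ for almost all $g$.
\end{itemize}
\end{lem}

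\begin{proof}
(a): With $h = e$, \eqref{def} reads
$S_g = (S_g S_{g^{-1}}) S_g = S_g (S_{g^{-1}} S_g)$, and the two ideals in
parentheses have identity elements $\epsilon_g$ and $\epsilon_{g^{-1}}$.

(b): Since $S_g = S_g \epsilon_{g^{-1}}$ and
$\epsilon_{g^{-1}} \in S_{g^{-1}} S_g$, we have $S_g c = 0$ if and only if
$\epsilon_{g^{-1}} c = 0$.
\end{proof}

\begin{defi}\label{operator}
Let $F$ be the additive group of right $R$-linear maps $S \rightarrow S$ that
vanish on $S_g$ for almost all $g$. Define an additive map
$\Phi : S \otimes_R S \rightarrow F$ by
\[
\Phi(a \otimes b)(t) = a\,(bt)_e, \qquad \text{for } a,b,t \in S.
\]
\end{defi}

This expression is $R$-balanced in $a,b$ and right $R$-linear in $t$, because
$s \mapsto s_e$ is an $R$-bimodule map. It vanishes for $t \in S_g$ unless
$b_{g^{-1}} \neq 0$. Hence $\Phi$ is well defined. By the definition, for all
$x \in S \otimes_R S$ and $s,t \in S$,
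\begin{equation}\label{actions}
\Phi(sx)(t) = s\,\Phi(x)(t)
\qquad \text{and} \qquad
\Phi(xs)(t) = \Phi(x)(st).
\end{equation}

\begin{prop}\label{bijection}
The map $\Phi$ is bijective, with inverse
$\Psi(f) = \sum_{i \in I} f(u_i) \otimes v_i$.
\end{prop}

\begin{proof}
For $f \in F$, the sum $\Psi(f)$ has only finitely many non-zero terms.
By additivity, it is enough to compute with homogeneous elements.
Take $g \in G$, $a \in S$, $b \in S_{g^{-1}}$, $t \in S_g$ and $f \in F$.
The products $b u_i$ and $v_i t$ lie in $R$ if $i \in I_g$, and have no component
of degree $e$ otherwise. Thus, by Lemma~\ref{units}(a),
\begin{align*}
\Psi(\Phi(a \otimes b)) &= \sum_{i \in I_g} a b u_i \otimes v_i
= a \otimes b \epsilon_g = a \otimes b, \\
\Phi(\Psi(f))(t) &= \sum_{i \in I_g} f(u_i) v_i t
= f(\epsilon_g t) = f(t). \qedhere
\end{align*}
\end{proof}

\section{Separability}\label{sectionseparability}

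In this section, we list the central tensors (see Proposition~\ref{central})
and prove Theorem~\ref{main}.

\begin{defi}
Let $D$ be the set of $d \in S$ for which the map $t \mapsto td$ belongs to $F$.
Explicitly, $d$ commutes with every element of $R$, and $S_g d = 0$ for almost
all $g$.
\end{defi}

By Lemma~\ref{units}(b), we have $D \cap R = Z(R)_{\rm fin}$.

\begin{prop}\label{central}
The central elements of $S \otimes_R S$ are precisely the tensors
$\sum_{i \in I} u_i d \otimes v_i$ with $d \in D$.
\end{prop}

\begin{proof}
Since $\Phi$ is injective, \eqref{actions} shows that $x$ is central if and only
if $\Phi(x)$ is left $S$-linear. The left $S$-linear members of $F$ are the maps
$t \mapsto td$ with $d \in D$. Now apply $\Psi$.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
By Proposition~\ref{central}, $S/R$ is separable if and only if
\begin{equation}\label{one}
\sum_{i \in I} u_i d v_i = 1
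\end{equation}
has a solution $d \in D$. The trace condition says that \eqref{one} has a
solution in $D \cap R$. It remains to see that if $d \in D$ is a solution, then
so is $d_e$. Taking components of degree $e$ in $rd = dr$, for $r \in R$, and of
degree $g$ in $S_g d = 0$, we get that $d_e \in D$. Taking components of degree
$e$ in \eqref{one}, we get that $\sum_{i \in I} u_i d_e v_i = 1$.
\qed

\begin{rem}\label{welldefined}
For $c \in Z(R)_{\rm fin}$, we have $\tr_\gamma(c) = m(x)$, where $x$ is the
image of $t \mapsto tc$ under $\Phi^{-1}$. As $\Phi$ involves no choices, the
trace is independent of the $u_i$ and $v_i$. As $x$ is central, $\tr_\gamma(c)$
lies in $Z(S) \cap R \subseteq Z(R)$.
\end{rem}

We end with a consequence which is not stated in \cite{NOP}.
Put $\Supp(S) = \{ g \in G \mid S_g \neq 0 \}$.

\begin{cor}\label{support}
The extension $S/R$ is separable if and only if $\Supp(S)$ is finite and
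$\tr_\gamma(c) = 1$ for some $c \in Z(R)$.
\end{cor}

\begin{proof}
If $\Supp(S)$ is finite, then $Z(R)_{\rm fin} = Z(R)$. By Theorem~\ref{main}, we
therefore only need to show that $\Supp(S)$ is finite whenever
$\tr_\gamma(c) = 1$ for some $c \in Z(R)_{\rm fin}$. The set
$X = \{ g \in G \mid S_g c \neq 0 \}$ is finite by Lemma~\ref{units}(b).
Take a non-zero $s \in S_h$. Since $s = \sum_{i \in I} s u_i c v_i$, there are
$g \in G$ and $i \in I_g$ with $s u_i c \neq 0$. Then both $g$ and $hg$ lie
in $X$. Hence $\Supp(S) \subseteq X X^{-1}$.
\end{proof}

For a strong grading, $\Supp(S) = G$ and $\gamma_g = \beta_g$ on $Z(R)$, so
Corollary~\ref{support} becomes Theorem~\ref{strong}.

\end{document}
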